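\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}{\bf\large
A Short Derivation of the Differential Equations\\ for the Airy Process}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Abstract}
Tracy and Widom expressed the joint distribution functions
\[\Pr\left(\mathcal A_{\tau_1}<\xi_1,\ldots,\mathcal A_{\tau_m}<\xi_m\right)\]
of the Airy process through a solution of three coupled matrix differential
equations. We give a short proof of their theorem. One of the equations is the
formula for the derivative of an inverse operator. It turns the other two into a
Schr\"odinger equation and its transpose, and these follow from Marchenko's
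integral equation by a single use of Green's formula.

\heading{I. Introduction}

The Airy process $\mathcal A_\tau$ of Pr\"ahofer and Spohn \cite{PS} describes the
limiting fluctuations of the polynuclear growth model. Its distribution at one time
is given by a Painlev\'e~II function \cite{TW0}, and its distribution at $m$ times
by the Fredholm determinant of the extended Airy kernel \cite{J,PS}. Tracy and Widom
\cite{TW1} found a system of differential equations for this determinant. Equations
of other kinds are due to Adler and van Moerbeke \cite{AvM}, Wang \cite{W}, and
Quastel and Remenik \cite{QR}. There is a Riemann--Hilbert description by Bertola
and Cafasso \cite{BC}, and a general dressing scheme for determinants of this sort
by Rodriguez \cite{R}.

We know of two proofs of the system of \cite{TW1}. The original one introduces two
auxiliary matrices $p$ and $u$, computes their derivatives, and finds that they
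cancel in the end. The shorter one, in \cite[Sec.~IV]{TW2}, passes through five
partial differential equations and then eliminates four auxiliary matrices of
derivatives. Both rest on formulas for the commutators of the resolvent with $d/dx$
and $d^2/dx^2-x$, whose delta-function terms have to be interpreted and tracked.

The proof below needs neither these formulas nor any elimination. It comes from
noticing that the third equation of the system converts the first two into linear
Schr\"odinger equations, with the potential that inverse scattering theory would
assign to the kernel. These equations can then be proved by the classical argument
of Gelfand--Levitan and Marchenko \cite{AM}, in the form used by Zakharov and Shabat
\cite{ZS}, which takes a few lines and is given in full. That argument was applied to
random matrix determinants by Dyson \cite{D} and to Painlev\'e~II by Ablowitz and
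Segur \cite{AS}; see also Blower \cite{B}. For scalar deformations of the Airy kernel
the Schr\"odinger equation appears in \cite{ACQ,CCR}. What we add is only the
observation that the system for $m$ times can be obtained in this way.

\heading{II. Statement}

Fix $\tau_1<\cdots<\tau_m$. The extended Airy kernel has entries
\[L_{ij}(x,y)=\begin{cases}
\displaystyle\ \ \int_0^\infty e^{-z(\tau_i-\tau_j)}\Ai(x+z)\Ai(y+z)\,dz,& i\ge j,\\[2.5ex]
\displaystyle-\int_{-\infty}^0 e^{-z(\tau_i-\tau_j)}\Ai(x+z)\Ai(y+z)\,dz,& i<j.
\end{cases}\]
If $K$ is the operator with this kernel on $\bigoplus_j L^2(\xi_j,\infty)$, then
\cite{J,PS}
\[\Pr\left(\mathcal A_{\tau_1}<\xi_1,\ldots,\mathcal A_{\tau_m}<\xi_m\right)=\det(I-K).\]
We shall see that this is never zero. With $A(x)$ equal to $\Ai(x)$ times the
$m\times m$ identity matrix, put
\[R=K(I-K)^{-1},\qquad Q=(I-K)^{-1}A,\qquad \tilde Q=A(I-K)^{-1},\]
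where in the last formula the operator acts from the right. The unknowns are the
matrices of boundary values\footnote{In \cite{TW1} the operator is $L\chi$ on a
larger space, with $\chi$ the projection onto ours, and boundary values are taken from
the right. Since $\chi(I-L\chi)^{-1}=(I-\chi L\chi)^{-1}\chi$, the matrices
$q,\tilde q,r$ are the same, and so is the determinant.}
\[q_{ij}=Q_{ij}(\xi_i),\qquad \tilde q_{ij}=\tilde Q_{ij}(\xi_j),\qquad
r_{ij}=R_{ij}(\xi_i,\xi_j).\]
Write $\xi=\diag(\xi_j)$, $\tau=\diag(\tau_j)$ and $\D=\sum_j\partial/\partial\xi_j$,
and let $\Theta$ be the $m\times m$ matrix of ones. The theorem of Tracy and Widom
asserts that, for all $m$ and all real $\xi_1,\ldots,\xi_m$,
\begin{align}
\D^2q&=\xi\,q+2\,q\,\Theta\,\tilde q\,q-2\,[\tau,r]\,q,\label{e1}\\
\D^2\tilde q&=\tilde q\,\xi+2\,\tilde q\,q\,\Theta\,\tilde q-2\,\tilde q\,[\tau,r],\label{e2}\\
\D r&=-q\,\Theta\,\tilde q+[\tau,r].\label{e3}
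\end{align}
We write $q(s),\tilde q(s),r(s)$ and $F(s)$ for the values of $q,\tilde q,r$ and the
determinant at $(\xi_1+s,\ldots,\xi_m+s)$. Then $\D=d/ds$, which we denote by a prime.

The distribution function is recovered as in \cite{TW1}. Term-by-term differentiation
of Fredholm's series with respect to the lower limit $\xi_j$ produces the series for
the first Fredholm minor at that endpoint, whose sum is $F\,r_{jj}$. So
$(\log F)'=\Tr r$, and (\ref{e3}) gives $(\log F)''=-\Tr q\,\Theta\,\tilde q$. As
$s\to+\infty$ we have $F\to1$ and $r\to0$ exponentially (see the end of Section~III),
and two integrations give
\[\det(I-K)=\exp\Big\{-\int_0^\infty s\,\Tr\big(q(s)\,\Theta\,\tilde q(s)\big)\,ds\Big\}.\]
For $m=1$ we have $\tilde q=q$, and this is the Painlev\'e~II formula of \cite{TW0}.

\heading{III. Proof}

We begin by translating the $j$th summand of our space by $\xi_j$, so that all the
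endpoints coincide. From now on
\[L(x,y)=\big(L_{ij}(x+\xi_i,\,y+\xi_j)\big),\quad
A(x)=\diag\big(\Ai(x+\xi_j)\big),\quad X(x)=\diag(x+\xi_j).\]
The operator belonging to $(\xi_1+s,\ldots,\xi_m+s)$ becomes the operator $K(s)$ with
kernel $L$ on $L^2(s,\infty)^m$. If $R(x,y;s)$ is its resolvent kernel, then
$r(s)=R(s,s;s)$ and
\[q(s)=A(s)+\int_s^\infty R(s,y;s)A(y)\,dy,\qquad
\tilde q(s)=A(s)+\int_s^\infty A(x)R(x,s;s)\,dx.\]
All these functions are smooth and, with their derivatives, decay exponentially at
$+\infty$. This justifies the operations below, and is checked at the end.

As in \cite{TW1}, two properties of the kernel are used. With subscripts $x,y,s$
denoting partial derivatives, they are
\begin{align}
L_x+L_y&=-A(x)\,\Theta\,A(y)+[\tau,L],\label{L1}\\
L_{xx}-X(x)\,L&=L_{yy}-L\,X(y).\label{L2}
\end{align}
For (\ref{L1}), note that $\partial_x+\partial_y$ acts as $\partial_z$ on the product
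of Airy functions in the integral defining $L$, and integrate by parts. For (\ref{L2}),
note that by Airy's equation each side is that integral with an extra factor $z$.

\medskip
{\it Equation }(\ref{e3}). A further translation by $s$, as in \cite{QR}, turns $K(s)$
into the operator $\hat K$ with kernel $L(x+s,y+s)$ on the fixed space
$L^2(0,\infty)^m$. Let $\rho=(I-\hat K)^{-1}$. The kernel of $\hat K'$ is given by
(\ref{L1}), and we have $\rho'=\rho\,\hat K'\rho$ and
$\rho\,[\tau,\hat K]\,\rho=[\tau,\rho]$. Hence
\[\frac{d}{ds}R(x+s,y+s;s)=-Q(x+s)\,\Theta\,\tilde Q(y+s)+[\tau,R(x+s,y+s;s)],\]
with $Q$ and $\tilde Q$ those of $K(s)$. At $x=y=0$ this is (\ref{e3}).

In view of (\ref{e3}), equations (\ref{e1}) and (\ref{e2}) say exactly that
\begin{equation}
q''=\big(X(s)-2r'\big)\,q,\qquad \tilde q''=\tilde q\,\big(X(s)-2r'\big).\label{S}
\end{equation}

\medskip
{\it Equation }(\ref{e1}). Put $G(s,y)=R(s,y;s)$, so that $G(s,s)=r(s)$. For smooth,
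exponentially decaying matrix functions $f$ define
\[(Wf)(s)=f(s)+\int_s^\infty G(s,y)f(y)\,dy,\qquad Hf=f''-Xf.\]
Then
\[WA=q,\qquad WL(\cdot,t)=G(\cdot,t).\]
The second relation, Marchenko's equation, is just $K+RK=R$. We shall show that
$(H+2r')\,W=WH$. Since $HA=0$, applying this to $A$ gives the first equation of (\ref{S}).

Differentiating $Wf$ twice, and integrating by parts twice in $W(f'')$, we find
\begin{align*}
(Wf)''&=f''-(rf)'-G_s(s,s)\,f+\int_s^\infty G_{ss}\,f\,dy,\\
W(f'')&=f''-rf'+G_y(s,s)\,f+\int_s^\infty G_{yy}\,f\,dy.
\end{align*}
Because $G_s(s,s)+G_y(s,s)=r'$, the terms outside the integrals differ by $-2r'f$.
Therefore
\begin{equation}
(H+2r')\,Wf-WHf=\int_s^\infty E(s,y)f(y)\,dy,\label{E}
\end{equation}
where
\[E(s,y)=\big(G_{ss}-X(s)\,G+2r'(s)\,G\big)-\big(G_{yy}-G\,X(y)\big).\]
Now take $f=L(\cdot,t)$ with $t>s$. Then $Wf=G(\cdot,t)$. Moreover $W$ commutes with
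$\partial_t$ and with right multiplication by $X(t)$, so (\ref{L2}) gives
$WHf=G_{yy}(\cdot,t)-G(\cdot,t)X(t)$. The left side of (\ref{E}) is thus $E(s,t)$
itself, and
\[E(s,t)=\int_s^\infty E(s,y)\,L(y,t)\,dy.\]
Since $I-K(s)$ is invertible, $E(s,t)=0$ for $t>s$. So the right side of (\ref{E})
vanishes for every $f$, as claimed.

\medskip
{\it Equation }(\ref{e2}). The argument just given used (\ref{L2}) but not (\ref{L1}),
and (\ref{L2}) also holds for the transposed kernel $L(y,x)^t$. That kernel has
resolvent kernel $R(y,x;s)^t$, so its $q$ and $r$ are $\tilde q^{\,t}$ and $r^t$. The
first equation of (\ref{S}) for it is the transpose of the second equation of
(\ref{S}) for $L$.

\medskip
It remains to check the invertibility, smoothness and decay, which are taken for
granted in \cite{TW1}. Choose $\eps>0$ with $2\eps<\tau_{j+1}-\tau_j$ for all $j$.
The formula
\[\Ai(w)=\frac1{2\pi}\int_{\operatorname{Im}\zeta=\eps}e^{i(\zeta^3/3+w\zeta)}\,d\zeta\]
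shows that $\Ai(w)$ and each of its derivatives is $O(e^{-\eps\operatorname{Re}w})$ in
any horizontal strip. Hence $L$ is entire, and it and each of its derivatives is
$O(e^{-\eps\operatorname{Re}(x+y)})$ for $x,y$ in such a strip. By Hadamard's inequality
the Fredholm series for $\hat K$ converges to an entire function $F(s)$, which tends to
1 as $s\to+\infty$. On the real line $F$ is a distribution function. If it had a real
zero it would vanish everywhere to the left of it, and so identically. Thus $I-K(s)$ is
invertible for all real $s$.

By the same bounds $\hat K$ is a smooth function of $s$ in operator norm, and it and its
derivatives tend to zero as $s\to+\infty$. So $\rho$ is smooth, and it and its
derivatives are bounded on each half-line $s\ge s_0$. The identity
$R=K+K(I-K)^{-1}K$ reads
\[R(x,y;s)=L(x,y)+\int_0^\infty L(x,s+t)\,\big[\rho\,L(s+\cdot\,,y)\big](t)\,dt.\]
It shows that $R$ is smooth in $(x,y,s)$, and that it and each of its derivatives is
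$O(e^{-\eps(x+y)})$ uniformly for $s\ge s_0$. The assertions about $G,r,q$ and $\tilde q$
follow, and the rows of $E(s,\cdot)$ are square-integrable on $(s,\infty)$. This
completes the proof.

\end{document}
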